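\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathcal P}
\newcommand{\cm}{\mathcal M}
\newcommand{\twosum}[2]{\sum_{\substack{#1\\#2}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A short proof of Irving's theorem on polynomials at prime arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an irreducible integer polynomial of degree $k\geq 2$ which satisfies the usual local condition. We show that $f(p)$ has at most $k+\log(18k)$ prime factors for $\gg x/(\log x)^2$ primes $p\leq x$. This contains Irving's theorem, both for small and for large degree. The proof averages the number of prime factors against a single Selberg weight. It needs no beta-sieve and no machine computation.
\end{abstract}

\section{Introduction}

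Let $f\in\Z[x]$ be irreducible of degree $k$. In the absence of local obstructions one expects $f(p)$ to be prime for infinitely many primes $p$. Sieve methods give approximations to this in terms of the set $P_r$ of positive integers $n$ with $\Omega(n)\leq r$, where $\Omega$ counts prime factors with multiplicity. Richert \cite{richert} proved that $f(p)\in P_{2k+1}$ infinitely often, and Chen \cite{chen} reached $P_2$ in the linear case.

Irving \cite{irving} replaced $2k+1$ by $k+c\log k+O(1)$ with $c=3.120\ldots$, and obtained the values in Table \ref{smalldeg} for small $k$. His proof uses the upper and lower bound linear sieves, the $2$-dimensional beta-sieve and a computer optimisation. Kao \cite{kao} reduced $c$ to $1.187\ldots$ by carrying out the same plan with the Diamond--Halberstam--Richert sieve and numerical integration. The value $r=4$ for quadratics was also obtained by Wu and Xi \cite{wuxi}. Our purpose is to give a simpler proof of Irving's theorem, in the following form.

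\begin{thm}\label{mainthm}
Let $f\in\Z[x]$ be irreducible, of degree $k\geq 2$ and with positive leading coefficient. Assume that every prime $p$ satisfies
\begin{equation}\label{localcond}
\#\{a\bmod p:\ p\nmid a,\ p\mid f(a)\}<p-1,
\end{equation}
and put
$$r(k)=k+\lfloor\log(18k)\rfloor.$$
If $r\geq r(k)$ and $x$ is large enough in terms of $f$, then
$$\#\{p\leq x:f(p)\in P_r\}\gg_f\frac{x}{(\log x)^2}.$$
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{r|rrrrrrrrr}
$k$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
Irving & 5 & 6 & 8 & 10 & 11 & 12 & 14 & 15 & 16\\
$r(k)$ & 5 & 6 & 8 & 9 & 10 & 11 & 12 & 14 & 15\\
Kao & 4 & 6 & 7 & 9 & 10 & 11 & 12 & 13 & 15
\end{tabular}
\caption{Admissible values of $r$}
\label{smalldeg}
\end{table}

No value of $r(k)$ in the table exceeds Irving's, and $r(k)=k+\log k+O(1)$. Thus Theorem \ref{mainthm} contains \cite[Theorem 1.1]{irving}. It also improves on Kao's result for large $k$, although his remains better for some small $k$.

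We shall show that the mean of $\Omega(f(p))$, taken with one non-negative weight, is less than $r(k)+1$. The weight is the square of a sum of orthogonal functions, so the main terms are mean squares which can be read off directly. No sieve functions or sifting limits appear, and one choice of parameters serves for every degree. The outside results we need are all classical and are collected in Section \ref{prelim}.

Several ideas are borrowed. Weighting by a square in order to find almost-primes is due to Selberg. It was combined with Richert's logarithmic weights by Halberstam and Richert \cite[Chapter 10]{hr}. For later versions see Maynard \cite{maynard} and Franze \cite{franze}, who remarks that the method gives $k+1+\log 2k$ prime factors for $f(n)$ at integer arguments. Our coefficients $y_d$ are of the kind used by Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{ggpy}. From Irving we take the idea of detecting the primality of $p$ by an upper bound sieve once a divisor of $f(p)$ is too large for the Bombieri--Vinogradov theorem. We do this in Lemma \ref{lemlarge}, which is a dual form, in a progression, of a large sieve inequality of Bombieri and Davenport \cite{bd} (see also \cite{fi}). We prove it directly with Selberg's pseudo-characters \cite{selberg}. What is added here is the combination of this inequality with the square weight, in place of Irving's three applications of the beta-sieve.

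\section{Notation and Preliminaries}\label{prelim}

The letters $p,q,\ell$ are reserved for primes and $d,e$ for squarefree positive integers. We write $\tau$ for the divisor function and $\varphi$ for Euler's function. The polynomial $f$ is fixed, implied constants may depend on it, and $x$ tends to infinity. Let $\cp$ be the set of primes in $(x,2x]$, so that
$$X=\#\cp\sim\frac{x}{\log x}.$$
It is enough to find $\gg x/(\log x)^2$ primes $p\in\cp$ with $f(p)\in P_{r(k)}$.

Define the multiplicative functions
$$\nu(m)=\#\{a\bmod m:\ (a,m)=1,\ m\mid f(a)\},$$
$$g(m)=\frac{\nu(m)}{\varphi(m)},\qquad h(d)=\prod_{\ell\mid d}\frac{g(\ell)}{1-g(\ell)}.$$
Condition (\ref{localcond}) says that $g(\ell)<1$, and it implies that $f$ is primitive. As $f$ has non-zero discriminant, a standard consequence of Hensel's lemma (see \cite{nagell}) is that $\nu(q^j)\ll1$ uniformly in $q$ and $j$. Hence $g(q^j)\ll q^{-j}$ and $\nu(m)\leq\tau(m)^{O(1)}$.

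\begin{lem}\label{sums}
There is a constant $C>0$ such that, for $z\geq2$,
\begin{align}
\sum_{q<z}g(q)\log q&=\log z+O(1),\label{gsum}\\
\prod_{q<z}(1+h(q))&\ll\log z,\label{hprod}\\
\sum_{d<z}h(d)&=C\log z+O(1).\label{hsum}
\end{align}
\end{lem}

\begin{proof}
Let $\rho(q)$ be the number of roots of $f$ modulo $q$. For irreducible $f$ one has the classical estimate $\sum_{q<z}\rho(q)(\log q)/q=\log z+O(1)$, see \cite[Proposition 10.1]{dh}. Since $\nu(q)=\rho(q)$ unless $q$ divides $f(0)\neq0$, both $g(q)$ and $h(q)$ equal $\rho(q)/q+O(q^{-2})$. This gives (\ref{gsum}). Partial summation gives $\sum_{q<z}h(q)=\log\log z+O(1)$, and so (\ref{hprod}). Finally, the mean value theorem of \cite[Lemmas 5.3 and 5.4]{hr}, restated as \cite[Lemma 3]{ggpy}, asserts that (\ref{hsum}) holds whenever the numbers $g(q)\geq0$ satisfy (\ref{gsum}) and $\sup_q g(q)<1$.
\end{proof}

The next lemma is the Bombieri--Vinogradov theorem for the remainders
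$$\Delta_m=\#\{p\in\cp:m\mid f(p)\}-Xg(m).$$

\begin{lem}\label{lod}
There is a constant $B\geq1$ for which
$$\sum_{m\leq x^{1/2}(\log x)^{-B}}\tau(m)^3|\Delta_m|\ll\frac{x}{(\log x)^3}.$$
\end{lem}

\begin{proof}
Put
$$\Delta_m^*=\max_{(a,m)=1}\left|\#\{p\in\cp:p\equiv a\bmod m\}-\frac{X}{\varphi(m)}\right|.$$
The Bombieri--Vinogradov theorem \cite[Chapter 28]{davenport} states that for any $A$ we can choose $B$ so that $\sum\Delta_m^*\ll x(\log x)^{-A}$ over the given range. In that range $|\Delta_m|\leq\nu(m)\Delta_m^*$, and trivially $\Delta_m^*\ll x/m$. By Cauchy's inequality our sum is
$$\ll\Bigl(x\sum_{m\leq x}\frac{\tau(m)^{O(1)}}{m}\Bigr)^{1/2}\Bigl(\frac{x}{(\log x)^A}\Bigr)^{1/2}\ll x(\log x)^{O(1)-A/2},$$
and we take $A$ large.
\end{proof}

We write $\cm(\Phi)$ for the mean value of a periodic function $\Phi$ on $\Z$. The large sieve then takes the following form.

\begin{lem}\label{ls}
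Let $\Phi:\Z\to\mathbb R$ be a finite sum of periodic functions, each having a period at most $Q$. For any set $J$ of $N$ consecutive integers,
$$\sum_{n\in J}\Phi(n)^2\leq(N+Q^2)\cm(\Phi^2).$$
\end{lem}

\begin{proof}
Write $\Phi(n)=\sum_\alpha c_\alpha\exp(2\pi i\alpha n)$, where $\alpha$ runs over the rationals in $[0,1)$ with denominator at most $Q$. These are $Q^{-2}$-spaced modulo $1$. The dual of the large sieve inequality \cite[Theorem 1]{mv} bounds our sum by $(N+Q^2)\sum|c_\alpha|^2$, and $\sum|c_\alpha|^2=\cm(\Phi^2)$.
\end{proof}

\section{The Weighted Sieve}

With $B$ as in Lemma \ref{lod}, define $R$ and $Y$ by
$$R^{k+2}=x^{1/2}(\log x)^{-B},\qquad Y=R^{2k+2}.$$
Thus $\log x\sim(2k+4)\log R$ and $Y\leq x/R^2$. We put
$$t_d=\frac{\log d}{\log R},\qquad y_d=\max(1-t_d,0).$$
For each prime $\ell$ let
$$\xi_\ell(n)=\begin{cases}
0&\text{if }\ell\mid n,\\
-1&\text{if }\ell\nmid n\text{ and }\ell\mid f(n),\\
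h(\ell)&\text{if }\ell\nmid nf(n).
\end{cases}$$
Since $h(\ell)=\nu(\ell)/(\ell-1-\nu(\ell))$, we have
\begin{equation}\label{orth}
\sum_{n\bmod\ell}\xi_\ell(n)=0,\qquad\sum_{n\bmod\ell}\xi_\ell(n)^2=(\ell-1)h(\ell).
\end{equation}
Our weight is the square of
$$L(n)=\sum_{d<R}y_d\xi_d(n),\qquad\text{where }\xi_d=\prod_{\ell\mid d}\xi_\ell.$$

This is a Selberg weight written in diagonal form. Indeed, if $\ell\nmid n$ then $\xi_\ell(n)=h(\ell)-(1+h(\ell))1_{\ell\mid f(n)}$. On multiplying out we find, for $n$ free of prime factors below $R$, that
\begin{equation}\label{lambda}
L(n)=\twosum{e<R}{e\mid f(n)}\lambda_e,\qquad
\lambda_e=\mu(e)\prod_{\ell\mid e}(1+h(\ell))\twosum{d<R}{e\mid d}y_dh(d/e).
\end{equation}
By (\ref{hprod}) we have $|\lambda_e|\leq\prod_{\ell<R}(1+h(\ell))\ll\log x$. In particular
\begin{equation}\label{Lbound}
L(p)\ll\tau(f(p))\log x\qquad(p\in\cp).
\end{equation}

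We now set
$$S_m=\twosum{p\in\cp}{m\mid f(p)}L(p)^2,\qquad w_q=1-\frac{\log q}{\log Y},\qquad W=\sum_{q<Y}\sum_{j\geq1}w_qS_{q^j}.$$

\begin{lem}\label{lemweighted}
Suppose that $S_1\gg x$ and that $W\leq(I+o(1))S_1$ for some constant $I$. If $r$ is a fixed integer with
$$r+1>\frac{k(k+2)}{k+1}+I,$$
then $f(p)\in P_r$ for $\gg x/(\log x)^2$ primes $p\in\cp$.
\end{lem}

\begin{proof}
Every positive integer $n$ satisfies
$$\Omega(n)=\frac{\log n}{\log Y}+\twosum{q^j\mid n}{j\geq1}w_q,$$
and $w_q\leq0$ when $q\geq Y$. For $p\in\cp$ we have $\log f(p)\sim k(2k+4)\log R$. Therefore
$$\sum_{p\in\cp}\Omega(f(p))L(p)^2\leq\left(\frac{k(k+2)}{k+1}+o(1)\right)S_1+W,$$
and the hypotheses give
$$\sum_{p\in\cp}\bigl(r+1-\Omega(f(p))\bigr)L(p)^2\gg x.$$
A term of this sum can be positive only if $f(p)\in P_r$. In that case $\tau(f(p))\leq2^r$, so the term is $O((\log x)^2)$ by (\ref{Lbound}).
\end{proof}

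\section{Sieve Estimates}

Let $F$ be a Lipschitz function and let $0\leq a<b$ be fixed. Partial summation in (\ref{hsum}) and (\ref{gsum}) gives
\begin{align}
\sum_{d<R}h(d)F(t_d)&=C\log R\int_0^1F(t)\,dt+O(1),\label{hint}\\
\sum_{R^a\leq q<R^b}g(q)t_qF(t_q)&=\int_a^bF(s)\,ds+o(1).\label{gint}
\end{align}
The errors depend on $F$ only through bounds for $|F|$ and for its Lipschitz constant. We write
$$H=\tfrac13C\log R,$$
and note that $XH\asymp x$.

The sum $W$ will be divided into three parts, of which the first is covered by the Bombieri--Vinogradov theorem.

\begin{lem}\label{lemsmall}
We have $S_1\sim XH$ and
$$\twosum{q^j<R^k}{j\geq1}w_qS_{q^j}\leq(I_1+o(1))XH,\qquad\text{where }I_1=\log k+\frac13+\frac{3}{4k+4}.$$
\end{lem}

\begin{proof}
Let $m<R^k$. Squaring out (\ref{lambda}) gives $S_m=XV_m+E_m$, with
$$V_m=\sum_{e,e'<R}\lambda_e\lambda_{e'}g([m,e,e']),\qquad E_m=\sum_{e,e'<R}\lambda_e\lambda_{e'}\Delta_{[m,e,e']}.$$
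The least common multiple $[m,e,e']$ is less than $R^{k+2}$, and it takes a given value $n$ for at most $\tau(n)^3$ triples. As $\lambda_e\ll\log x$, Lemma \ref{lod} shows that
$$\sum_{m<R^k}|E_m|\ll X.$$

By (\ref{lambda}) again, $V_m$ is the expectation of $1_{m\mid f(n)}L(n)^2$ when $n$ is a uniformly random reduced residue modulo $m\prod_{\ell<R}\ell$. The residues of $n$ modulo powers of distinct primes are independent. Hence, by (\ref{orth}), the random variables $\xi_d(n)$ are orthogonal, with mean squares $h(d)$. It follows from (\ref{hint}) that
$$V_1=\sum_{d<R}h(d)y_d^2=H+O(1),$$
which proves that $S_1\sim XH$.

Now take $m=q^j$. The event $m\mid f(n)$ has probability $g(m)$. When it occurs we have $\xi_q(n)=-1$, and so
$$L(n)=\twosum{d<R}{q\nmid d}(y_d-y_{dq})\xi_d(n).$$
The sum on the right is independent of the event, and $y_d-y_{dq}=\min(t_q,1-t_d)$. We take its mean square, drop the condition $q\nmid d$ and apply (\ref{hint}). This gives
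$$V_m\leq g(m)\sum_{d<R}h(d)\min(t_q,1-t_d)^2=g(m)\bigl(HD(t_q)+O(1)\bigr)$$
uniformly in $m$, where
$$D(s)=3\int_0^1\min(s,1-t)^2\,dt=\begin{cases}3s^2-2s^3&\text{if }0\leq s\leq1,\\1&\text{if }s\geq1.\end{cases}$$

It remains to sum $w_qV_{q^j}$, where $0\leq w_q\leq1$. The terms $O(g(q^j))$ contribute $O(\log\log x)$. Since $HD(t_q)\ll\log q$, the main terms with $j\geq2$ contribute $O(1)$. By (\ref{gint}), those with $j=1$ contribute $(1+o(1))H$ times
\[\int_0^k\left(\frac1s-\frac1{2k+2}\right)D(s)\,ds=\frac56+\log k-\frac{k-\frac12}{2k+2}=I_1.\qedhere\]
\end{proof}

For larger $q$ we pass from primes to integers. To do so we attach to each $\xi_d$ an upper bound sieve for the primes, chosen so as to preserve orthogonality.

\begin{lem}\label{lemlarge}
Let $R^k\leq q<Y$ and put $Q=R^{k+2}q^{-1/2}$, so that $Q>R$. Then, uniformly in $q$,
$$S_q\leq(1+o(1))\,xg(q)\sum_{d<R}\frac{h(d)y_d^2}{\log(Q/d)}.$$
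\end{lem}

\begin{proof}
Let $\eta_\ell(n)=-1$ if $\ell\mid n$ and $\eta_\ell(n)=1/(\ell-1)$ otherwise, and put $\eta_e=\prod_{\ell\mid e}\eta_\ell$. Then
$$\cm(\eta_\ell)=0,\qquad\cm(\eta_\ell^2)=\frac1{\ell-1},\qquad\xi_\ell\eta_\ell=\frac{\xi_\ell}{\ell-1}.$$
Together with (\ref{orth}), this shows that $1,\xi_\ell,\eta_\ell$ are orthogonal with respect to $\cm$. By the Chinese Remainder Theorem, so are the products $\xi_d\eta_e$ with $(d,e)=1$, and
$$\cm(\xi_d^2\eta_e^2)=\frac{\varphi(d)h(d)}{d\,\varphi(e)}.$$

For $d<R$ let
$$G_d=\twosum{e\leq Q/d}{(e,dq)=1}\frac1{\varphi(e)}.$$
If we expand $G_d\,dq/\varphi(dq)$ using geometric series, then $1/n$ appears for every $n\leq Q/d$. Since $q\geq R>d$, we deduce that
$$G_d\geq\frac{\varphi(d)}{d}\cdot\frac{q-1}{q}\log(Q/d).$$
Now consider
$$M(n)=\sum_{d<R}\frac{y_d}{G_d}\twosum{e\leq Q/d}{(e,dq)=1}\xi_d(n)\eta_e(n).$$
If $p\in\cp$ then $p>Q$, so $\eta_e(p)=1/\varphi(e)$ and $M(p)=L(p)$. Moreover, orthogonality gives
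\begin{equation}\label{Mmean}
\cm(M^2)=\sum_{d<R}\frac{\varphi(d)h(d)y_d^2}{d\,G_d}\leq\frac q{q-1}\sum_{d<R}\frac{h(d)y_d^2}{\log(Q/d)}.
\end{equation}

The primes counted by $S_q$ lie in $\nu(q)$ classes $a\bmod q$. Each term of $M$ has a period $de\leq Q$ which is coprime to $q$. Hence Lemma \ref{ls} applies to $\Phi(u)=M(a+qu)$, and $\cm(\Phi^2)=\cm(M^2)$. Summing $M(n)^2$ over all the integers of $(x,2x]$ in these classes, we obtain
$$S_q\leq\nu(q)\left(\frac xq+1+Q^2\right)\cm(M^2).$$
Here $1<Q^2=(x/q)(\log x)^{-2B}$, so the result follows from (\ref{Mmean}).
\end{proof}

\begin{lem}\label{lemlargesum}
We have
$$\sum_{R^k\leq q<Y}w_qS_q\leq(I_2+o(1))XH,$$
where
$$I_2=\left(2+\frac1{2k+2}\right)\log\left(2+\frac2k\right)-\frac3{2k+2}\log\left(2+\frac k2\right).$$
\end{lem}

\begin{proof}
In Lemma \ref{lemlarge} write $s=t_q$ and $t=t_d$. By convexity in $t\in[0,1]$,
$$\frac{\log R}{2\log(Q/d)}=\frac1{2k+4-s-2t}\leq\frac{1-t}{2k+4-s}+\frac t{2k+2-s}.$$
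From (\ref{hint}) we have
$$\sum_{d<R}h(d)y_d^2(1-t_d)\sim\frac{3H}4,\qquad\sum_{d<R}h(d)y_d^2t_d\sim\frac H4.$$
Since $x\sim(2k+4)X\log R$, it follows that
$$S_q\leq(1+o(1))XHg(q)(k+2)\left(\frac3{2k+4-s}+\frac1{2k+2-s}\right)$$
uniformly in $q$. We multiply by $w_q=(2k+2-s)/(2k+2)$ and use partial fractions. The result is $w_qS_q\leq(1+o(1))XHg(q)sF(s)$, with
$$F(s)=\left(2+\frac1{2k+2}\right)\frac1s-\frac{3}{(2k+2)(2k+4-s)}.$$
This function is smooth on $[k,2k+2]$ and its integral there is $I_2$, so (\ref{gint}) completes the proof.
\end{proof}

The remaining part of $W$ can be estimated trivially.

\begin{lem}\label{lempowers}
The terms of $W$ with $j\geq2$ and $q^j\geq R^k$ contribute $o(x)$.
\end{lem}

\begin{proof}
We have $S_{q^j}=0$ unless $j\ll\log x$. By (\ref{Lbound}), the divisor bound and the estimate $\nu(q^j)\ll1$, we have $S_{q^j}\ll_\epsilon x^\epsilon(xq^{-j}+1)$ for any $\epsilon>0$. In the present range $q^{-j}=q^{-j/3}q^{-2j/3}\leq R^{-k/3}q^{-4/3}$. The total is therefore $\ll_\epsilon x^{2\epsilon}(xR^{-k/3}+Y)$, which is $o(x)$ if $\epsilon$ is small enough.
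\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Lemmas \ref{lemsmall}, \ref{lemlargesum} and \ref{lempowers} verify the hypotheses of Lemma \ref{lemweighted} with $I=I_1+I_2$. Thus we need only check that $T(k)<r(k)+1$, where
$$T(k)=\frac{k(k+2)}{k+1}+I_1+I_2=k+\log(4k)+\frac43+\frac{b(k)}{2k+2}$$
and
$$b(k)=(4k+5)\log\left(1+\frac1k\right)-3\log\left(2+\frac k2\right)+\log2-\frac12.$$
The function $b(k)$ is decreasing, because both $(k+1)\log(1+1/k)$ and $\log(1+1/k)$ are. The bounds $\log2<0.6932$, $\log3>1.0986$ and $\log7>1.9459$ give
$$b(3)=38\log2-17\log3-3\log7-\frac12<\frac43\qquad\text{and}\qquad\frac32<\log\frac92.$$
Hence, for every $k\geq3$,
$$T(k)<k+\log(4k)+\frac32<k+\log(18k)<r(k)+1.$$
Finally $b(2)=10\log3-12\log2-\frac12<3$, so that $T(2)<6=r(2)+1$. This proves the theorem.\qed

\section{Possible Improvements}

The parameters $R$ and $Y$ and the coefficients $y_d$ were chosen to keep the formulae short, and the convexity step in Lemma \ref{lemlargesum} is slightly wasteful. Optimising them would lower $T(k)$ a little. The argument also applies unchanged to linear $f$ with $f(0)\neq0$, but there $T(1)=4.64\ldots$ and we obtain only $P_4$.

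The term $\log k$ has a different source from the logarithmic term in \cite{irving}. There it comes from the largest primes in the weighted sum, whose contribution $I_2$ is bounded in our argument. Here it comes from the primes between $R$ and $R^k$, which the weight does nothing to exclude. Lemma \ref{lemlarge} requires $YR^2\leq x$, so taking $R=x^\alpha$ costs about $2\alpha k$ in the ratio $\log f(p)/\log Y$, while the primes above $R$ cost about $\log(1/\alpha)$. The sum of the two is least when $\alpha$ is near $1/(2k)$. A bound smaller than $k+\log k+O(1)$ therefore seems to need an estimate for $S_q$ which remains efficient when $q>x/R^2$.

\begin{thebibliography}{99}

\bibitem{bd}
E.~Bombieri and H.~Davenport.
\newblock On the large sieve method.
\newblock In {\em Number Theory and Analysis (Papers in Honor of Edmund Landau)}, pages 9--22. Plenum, New York, 1969.

\bibitem{chen}
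J.-R. Chen.
\newblock On the representation of a larger even integer as the sum of a prime and the product of at most two primes.
\newblock {\em Sci. Sinica}, 16:157--176, 1973.

\bibitem{davenport}
H.~Davenport.
\newblock {\em Multiplicative number theory}.
\newblock Springer, New York, third edition, 2000.

\bibitem{dh}
H.~G. Diamond and H.~Halberstam.
\newblock {\em A higher-dimensional sieve method}.
\newblock Cambridge University Press, Cambridge, 2008.

\bibitem{franze}
C.~S. Franze.
\newblock Reducing the number of prime factors of long $\kappa$-tuples.
\newblock arXiv:1111.2003.

\bibitem{fi}
J.~Friedlander and H.~Iwaniec.
\newblock Remarks on the Bombieri--Davenport large sieve inequalities.
\newblock arXiv:2409.19634.

\bibitem{ggpy}
D.~A. Goldston, S.~W. Graham, J.~Pintz, and C.~Y. Y{\i}ld{\i}r{\i}m.
\newblock Small gaps between products of two primes.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 98:741--774, 2009. arXiv:math/0609615.

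\bibitem{hr}
H.~Halberstam and H.-E. Richert.
\newblock {\em Sieve methods}.
\newblock Academic Press, London, 1974.

\bibitem{irving}
A.~J. Irving.
\newblock Almost-prime values of polynomials at prime arguments.
\newblock {\em Bull. Lond. Math. Soc.}, 47:593--606, 2015. arXiv:1410.3333.

\bibitem{kao}
P.-H. Kao.
\newblock Almost-prime polynomials with prime arguments.
\newblock arXiv:1606.03505.

\bibitem{maynard}
J.~Maynard.
\newblock Almost-prime $k$-tuples.
\newblock arXiv:1205.4610.

\bibitem{mv}
H.~L. Montgomery and R.~C. Vaughan.
\newblock The large sieve.
\newblock {\em Mathematika}, 20:119--134, 1973.

\bibitem{nagell}
T.~Nagell.
\newblock {\em Introduction to number theory}.
\newblock Wiley, New York, 1951.

\bibitem{richert}
H.-E. Richert.
\newblock Selberg's sieve with weights.
\newblock {\em Mathematika}, 16:1--22, 1969.

\bibitem{selberg}
A.~Selberg.
\newblock Remarks on sieves.
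\newblock In {\em Proceedings of the 1972 Number Theory Conference}, pages 205--216. University of Colorado, Boulder, 1972.

\bibitem{wuxi}
J.~Wu and P.~Xi.
\newblock Quadratic polynomials at prime arguments.
\newblock arXiv:1603.07067.

\end{thebibliography}

\end{document}
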